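\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}

\title{Cross-diffusion driven chaos in a predator-prey system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a Lotka-Volterra predator-prey system with cross-diffusion on an interval. Its coexistence state has no Hopf or wave instability, yet Tulumello, Lombardo and Sammartino observed oscillating and chaotic patterns numerically. We prove that such patterns exist. When the prey grows fast, we reduce the dynamics near the Turing threshold to three amplitude equations, whose return map converges to the recurrence $h_{n+1}-2h_n+h_{n-1}=-K\ln h_n$. On short domains we obtain stable oscillations, period doubling, and a homoclinic tangency which the cross-diffusion coefficient unfolds generically. Strange attractors then occur for a set of values of this coefficient of positive measure. On domains of any size we obtain horseshoes for every sufficiently large prey growth rate. The proofs use no numerical computation.
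\end{abstract}

\section{Introduction}

This paper concerns the time-dependent patterns of the system
\begin{equation}\label{model}
\begin{split}
u_t&=\Gamma u(r-\gamma u-v)+u_{xx},\\
v_t&=\Gamma v(u-1)+d_{21}(vu_x)_x+d_2v_{xx},
\end{split}
\end{equation}
on $[0,2\pi]$, with homogeneous Neumann conditions and positive constant coefficients. The unknowns $u$ and $v$ are the densities of a prey and of a predator which moves away from prey aggregations, and $\Gamma$ measures the size of the habitat. For $r>\gamma$ the coexistence state is $(1,v_0)$, with $v_0=r-\gamma$.

Tulumello, Lombardo and Sammartino \cite{TLS} showed that this state can lose stability only through a stationary bifurcation, and they derived formal Stuart-Landau equations for the resulting pattern. Their simulations also showed oscillations, a torus bifurcation, period doubling and chaos, none of which those equations can describe. Gambino, Lombardo and Sammartino \cite{GLS} later attributed the oscillations to a subharmonic spatial resonance and followed the transition to chaos numerically. For prey-taxis systems of this type, Wang, Song and Shao \cite{WSS} gave a rigorous analysis of the bifurcation and stability of steady states. In the related Keller-Segel model with growth, irregular dynamics has been studied by simulation, bifurcation analysis and spike asymptotics \cite{PH,EIM,KWW}. Chaos has been proved for some other parabolic equations, such as Ginzburg-Landau equations \cite{TZ} and, with computer assistance, the Kuramoto-Sivashinsky equation \cite{WZ}. We know of no earlier proof for \eqref{model}.

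To state our results, set
\begin{equation}\label{param}
A=4\Gamma(r-\gamma),\qquad d_T=\frac{d_2(1+4\gamma\Gamma)}{A}+4\Gamma,\qquad d_{21}=d_T+2(1+d_2)\Gamma\nu .
\end{equation}
The last relation defines $\nu$. For fixed $A$ and small $\Gamma$, the number $d_T$ is the Turing threshold on $[0,2\pi]$. By a \emph{horseshoe} we mean a compact invariant set on which the flow is a suspension of the full shift on two symbols. In particular it has positive topological entropy.

\begin{theorem}\label{main}
Fix any $\gamma>0$, $d_2>0$ and $A\in(0,\frac18)\cup(2,\infty)$. For every sufficiently small $\Gamma>0$, with $r=\gamma+A/(4\Gamma)$, system \eqref{model} has the following properties.
\begin{enumerate}
\item[(i)] For an interval of values of $d_{21}$ there is an orbitally asymptotically stable periodic solution. It continues to larger values of $d_{21}$, at which it has a Floquet multiplier below $-1$ and coexists with a stable solution of approximately twice its period.
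\item[(ii)] For an interval of values of $d_{21}$ there is a horseshoe.
\item[(iii)] At some value $d_{21}=d_*$, a dissipative saddle periodic orbit has a quadratic homoclinic tangency, which unfolds generically with $d_{21}$.
\item[(iv)] Every neighborhood of $d_*$ contains a set of values of $d_{21}$ of positive Lebesgue measure for which there is a strange attractor, in the sense of an ergodic, physical Sinai-Ruelle-Bowen (SRB) measure with a positive Lyapunov exponent. It also contains an interval in which, for a residual set of values, infinitely many stable periodic solutions coexist.
\end{enumerate}
These values of $d_{21}$ satisfy $\nu\to\nu_0$ as $\Gamma\to0$, for a constant $\nu_0>0$. The solutions are positive and spatially nonconstant, with $(u,v/v_0)=(1,1)+O(\sqrt\Gamma)$. They lie on a three-dimensional locally invariant manifold which attracts exponentially, with asymptotic phase.
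\end{theorem}

Here ``physical'' means that the basin of the measure has positive volume in this manifold. All solutions of \eqref{model} whose asymptotic phase lies in the basin have the same time averages.

For horseshoes, no restriction on $\Gamma$ is needed.

\begin{theorem}\label{any}
For all $\Gamma,\gamma,d_2>0$ there is $r_0$ such that, for every $r>r_0$, system \eqref{model} has a horseshoe of positive solutions for an interval of values of $d_{21}$.
\end{theorem}

Both theorems concern large $r$, that is, prey which reproduce much faster than predators die. They do not cover the particular parameter values simulated in \cite{TLS}, and we do not obtain the torus bifurcation reported there.

Several of our tools are classical: Melnikov theory for slowly varying oscillators \cite{WH,SK}, separatrix maps \cite{Ch}, and the contraction argument of the anti-integrable limit \cite{AA,AMB}. The passage from tangencies to strange attractors goes back to Mora and Viana \cite{MV}, and was recently used for R\"ossler systems in \cite{Ca}. Our contribution is to find a regime of \eqref{model} in which the return map can be computed, and to prove that this map has a generic tangency.

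Section~\ref{turing} identifies a triple zero eigenvalue at the Turing threshold. In Section~\ref{wnl} we derive the amplitude equations and locate a secondary Hopf bifurcation. Section~\ref{osc} computes the return map. In Section~\ref{chaos} we analyze its limit and prove the theorems.

\section{Turing instability}\label{turing}

Take $x/2$ and $t/4$ as the new space and time variables, keeping their names, and put $v=v_0w$. On $[0,\pi]$ the system becomes
\begin{equation}\label{scaled}
\begin{split}
u_t&=u_{xx}+u\,[A(1-w)+4\gamma\Gamma(1-u)],\\
w_t&=d_2w_{xx}+d_{21}(wu_x)_x+4\Gamma w(u-1).
\end{split}
\end{equation}
The linearization at $(1,1)$ acts on the mode $\cos jx$ by the matrix
\[
\begin{pmatrix}-j^2-4\gamma\Gamma&-A\\ 4\Gamma-d_{21}j^2&-d_2j^2\end{pmatrix}.
\]
Its trace is negative, which excludes oscillatory instabilities. Its determinant is positive for $j=0$, and for $j\ge1$ it changes sign at
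\[
d_{21}=\frac{d_2(j^2+4\gamma\Gamma)}{A}+\frac{4\Gamma}{j^2}.
\]
If $A\Gamma<d_2$, the smallest of these values is attained only at $j=1$, and equals $d_T$.

We keep $A,\gamma,d_2$ fixed and introduce
\[
\eps^2=4A\Gamma,\qquad \alpha=\frac1A,\qquad g=\alpha\gamma,\qquad \kappa=\frac{d_2}{1+d_2},\qquad \vartheta=\frac1{1+d_2}.
\]
Then \eqref{param} reads
\begin{equation}\label{mu}
d_{21}=\alpha d_2(1+\mu),\qquad \mu=\eps^2\Big(g+\frac1{d_2}+\frac{\nu}{2\kappa}\Big).
\end{equation}
Let $\langle\cdot\rangle$ denote the spatial mean, and let $Qf=f-\langle f\rangle$. Write
\[
u=e^{P+\phi},\qquad w=1+\alpha(m-\psi),\qquad \langle\phi\rangle=\langle\psi\rangle=0,
\]
where $P$ and $m$ depend only on time. System \eqref{scaled} is equivalent to
\begin{equation}\label{split}
\begin{split}
P_t&=\langle\phi_x^2\rangle-m+g\eps^2(1-\langle u\rangle),\qquad m_t=\eps^2\langle w(u-1)\rangle,\\
\phi_t&=\phi_{xx}+\psi+Q[\phi_x^2-g\eps^2u],\\
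\psi_t&=d_2\big(\psi_x-(1+\mu)wu_x\big)_x-\eps^2Q[w(u-1)].
\end{split}
\end{equation}
At $\eps=\mu=0$, the linearization at the origin has a Jordan block with eigenvalue zero in $(P,m)$. On the mode $j\ge1$ it has trace $-(1+d_2)j^2$ and determinant $d_2j^2(j^2-1)$. So zero is a triple eigenvalue, the third direction being $\phi=\psi=\cos x$. The rest of the spectrum lies in the left half-plane, away from the imaginary axis. The two mean densities must therefore be kept as amplitudes, together with the Turing mode.

\section{Weakly nonlinear analysis}\label{wnl}

Consider \eqref{split} as an equation for $(P+\phi,m-\psi)$ in $H^1\times L^2$. The diagonal diffusion operator is sectorial, with domain $H^3_N\times H^2_N$, where the subscript denotes the Neumann condition. Its fractional power space of order $1/2$ is $H_N^2\times H^1$, which we take as the phase space. All other terms, including cross-diffusion, are smooth maps from this space into $H^1\times L^2$.

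The center manifold theorem for semilinear equations therefore applies, with parameters $(\eps,\mu)$; see \cite[Ch.~6]{He} and \cite{CLL}. It gives a three-dimensional locally invariant manifold, of any prescribed finite smoothness jointly in the variables and the parameters. The manifold attracts exponentially, with asymptotic phase, in a neighborhood independent of the small parameters. Orbits which are asymptotically stable within it are asymptotically stable for \eqref{split}. Below, ``smooth'' means of a sufficiently high finite class, fixed in advance.

\subsection{The amplitude equations}

Let $\phi_j,\psi_j$ be the cosine coefficients of $\phi,\psi$. We use $(P,m,s)$, with $s=\phi_1$, as coordinates on the manifold. We choose the manifold invariant under $x\mapsto\pi-x$, so that $s_t$ is odd in $s$.

Give weight one to $P,s,\eps$ and weight two to $m,\mu$. Let $O_n$ denote a smooth function whose Taylor expansion has no terms of weight less than $n$. By tangency, $\phi$ and $\psi$ both equal $s\cos x+O_2$. Hence $P_t=O_2$, $s_t=O_2$ and $m_t=O_3$, so a time derivative raises the weight by at least one.

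At weight two the modes $j\ge3$ are not forced and vanish. The mode $j=2$ satisfies
\[
-4\phi_2+\psi_2-\tfrac12s^2=O_3,\qquad \psi_2-\phi_2-\tfrac14(1-\alpha)s^2=O_3,
\]
which gives
\begin{equation}\label{second}
\phi_2=-\frac{1+\alpha}{12}s^2+O_3,\qquad \psi_2=\frac{1-2\alpha}{6}s^2+O_3.
\end{equation}
The equations for the means are
\begin{equation}\label{means}
\begin{split}
P_t&=\tfrac12s^2-m-g\eps^2P+O_4,\\
m_t&=\eps^2\big[P+\tfrac12P^2+(\tfrac14-\tfrac\alpha2)s^2+O_3\big],
\end{split}
\end{equation}
and those for the first mode are
\begin{align*}
s_t={}&-s+\psi_1+2s\phi_2-g\eps^2s+O_4,\\
(\psi_1)_t={}&-d_2\psi_1-\eps^2s+d_2s\big[1+\mu+P+\tfrac12P^2+\alpha m\big]\\
&+d_2s\big[\tfrac12\phi_2+\tfrac18s^2-\alpha(\phi_2+\tfrac14s^2-\tfrac12\psi_2)\big]+O_4.
\end{align*}
Put $F=(2+7\alpha+2\alpha^2)/12$. Using \eqref{mu} and \eqref{second}, we find
\[
d_2s_t+(\psi_1)_t=d_2s\Big[P+\tfrac12P^2+\alpha m-\tfrac12Fs^2+\frac{\eps^2\nu}{2\kappa}\Big]+O_4.
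\]
Since $\psi_1=s+s_t+O_3$, the left side equals $(1+d_2)s_t+s_{tt}+O_4$. It follows that $s_t=\kappa sP+O_3$, and then that $s_{tt}=\kappa s(\frac12s^2-m+\kappa P^2)+O_4$. Therefore
\begin{equation}\label{st}
s_t=\kappa s\Big[P+\tfrac12P^2+\alpha m-\tfrac12Fs^2+\frac{\eps^2\nu}{2\kappa}-\vartheta\big(\tfrac12s^2-m+\kappa P^2\big)+O_3\Big].
\end{equation}

In the invariant half-space $s>0$, set
\[
\tau=\eps t,\qquad s^2=\frac{\eps^2e^p}{\kappa},\qquad P=\frac{\eps Y}{2\kappa},\qquad m=\frac{\eps^2Z}{2\kappa}.
\]
Let a prime denote $d/d\tau$, and put $\beta=\vartheta/2$ and $c=1/(4\kappa)-\beta$. Equations \eqref{means} and \eqref{st} become
\begin{align*}
p'&=Y+\eps\big[cY^2+\nu+(\alpha-F)e^p-(\alpha+\vartheta)(e^p-Z)\big]+O(\eps^2),\\
Y'&=e^p-Z-\eps gY+O(\eps^2),\\
Z'&=Y+\eps\big[Y^2/(4\kappa)+(\tfrac12-\alpha)e^p\big]+O(\eps^2).
\end{align*}
Finally, we replace $(Y,Z)$ by $z=p'$ and $I=Z-p-\eps(\alpha+\vartheta)z$. Differentiating these two quantities gives the following result.

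\begin{proposition}\label{red}
On any compact set of $(p,z,I,\nu)$, and for small $\eps>0$, the flow on the center manifold is
\begin{equation}\label{amp}
\begin{split}
p'&=z,\\
z'&=W+\eps z\,(2cW-g-Te^p)+O(\eps^2),\qquad W=e^p-p-I,\\
I'&=\eps\,(Le^p-\nu+\beta z^2)+O(\eps^2).
\end{split}
\end{equation}
The remainders are $\eps^2$ times smooth functions of $(p,z,I,\nu,\eps)$, and
\[
T=F+\vartheta>\beta>0,\qquad L=F+\tfrac12-2\alpha=\frac{(A-2)(8A-1)}{12A^2}.
\]
\end{proposition}

With respect to the volume $e^{-2c\eps z}\,dp\,dz\,dI$, the divergence of \eqref{amp} is
\begin{equation}\label{div}
-\eps(g+Te^p)+O(\eps^2)<0 .
\end{equation}
Hence every periodic orbit in the compact set is \emph{dissipative}: the product of its two nontrivial multipliers lies in $(0,1)$.

\subsection{The stationary pattern}

If $X=\nu/L>0$, the implicit function theorem gives an equilibrium of \eqref{amp} with $e^p=X+O(\eps)$. This is the Turing pattern. It is subcritical for $\frac18<A<2$, and supercritical for the values of $A$ in Theorem~\ref{main}. From now on we assume $L>0$.

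The characteristic polynomial at this equilibrium is
\[
\lambda^3+\eps\big(g+TX+O(\eps)\big)\lambda^2+\big(1-X+O(\eps)\big)\lambda+\eps\big(LX+O(\eps)\big).
\]
By the Routh-Hurwitz criterion, stability is decided by the sign of $(g+TX)(1-X)-LX$. This quadratic has a single positive root $X_H$, which is simple and lies in $(0,1)$. So the pattern loses stability in a Hopf bifurcation at $\nu=LX_H+O(\eps)$, where a pair of eigenvalues $\pm i\sqrt{1-X_H}+O(\eps)$ crosses the imaginary axis transversally.

\section{Oscillating patterns}\label{osc}

\subsection{The homoclinic pulse}

At $\eps=0$, the variable $I$ is constant and $p''=e^p-p-I$. For $I>1$ this equation has a saddle at $p=\ln X$, where now $X=X(I)>1$ is the increasing function defined by $X-\ln X=I$. The variable $y=\ln X-p$ satisfies
\begin{equation}\label{y}
y''=X(1-e^{-y})-y .
\end{equation}
The energy is
\[
H=\tfrac12z^2-\int_{\ln X}^p(e^\xi-\xi-I)\,d\xi=\tfrac12z^2-\tfrac12y^2\big(X\Psi(y)-1\big),
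\]
where
\[
\Psi(y)=\frac{2(e^{-y}-1+y)}{y^2}=2\int_0^1(1-\xi)e^{-\xi y}\,d\xi .
\]
On $[0,\infty)$ the function $\Psi$ has negative derivative and decreases from $1$ to $0$. Thus the level $H=0$ contains a homoclinic orbit with $y>0$, whose maximum is $y_m=\Psi^{-1}(1/X)$. Along it the amplitude of the pattern drops and then recovers.

We shall use the following positive integrals over this orbit, taken with respect to $\tau$:
\begin{gather*}
B_0=X\int e^{-y}y'^2,\qquad B_1=\int y'^2,\qquad B_2=X\int y(1-e^{-y}),\\
B_3=\int yy'^2,\qquad B_4=\int y .
\end{gather*}
The substitution $y=y_m(1-\xi^2)$ shows that they are analytic in $X>1$.

Since $\partial_IH=-y$, along \eqref{amp} we have $H'=\eps\mathcal G+O(\eps^2)$, with
\[
\mathcal G=z^2(2cW-g-Te^p)-y(Le^p-\nu+\beta z^2).
\]
On the homoclinic orbit $z^2W=(z^3/3)'$. The Melnikov function $M=\int\mathcal G$ is therefore
\begin{equation}\label{mel}
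\begin{split}
M(X,\nu)&=M_0(X)+(\nu-LX)B_4,\\
M_0&=LB_2-gB_1-TB_0-\beta B_3.
\end{split}
\end{equation}
When $\nu=LX$, the drift of $I$ at the saddle vanishes to first order. By \eqref{y}, one pulse then changes $I$, to first order, by $\eps J$, where
\[
J(X)=\int\big(LX(e^{-y}-1)+\beta y'^2\big)=\beta B_1-LB_4 .
\]

\begin{lemma}\label{sign}
There is $X_0>1$ at which $M_0$ changes sign from positive to negative. With $\nu_0=LX_0$, we have
\[
M(X_0,\nu_0)=0,\qquad \partial_XM(X_0,\nu_0)<0,\qquad J(X_0)<0 .
\]
\end{lemma}

\begin{proof}
Multiplying \eqref{y} by $y'^2$ and by $y$, and integrating, gives
\[
B_0+B_3=XB_1,\qquad \int y^2=B_1+B_2 .
\]
Since $T>\beta$, the first identity implies
\begin{equation}\label{bounds}
LB_2-(g+TX)B_1\le M_0\le LB_2-\beta XB_1 .
\end{equation}
From $y'^2\le(X-1)y^2$ we get $B_1\le(X-1)(B_1+B_2)$. So $B_1/B_2\to0$ as $X\to1$, and $M_0>0$ for $X$ near $1$.

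Next, integrating the relation $H=0$ and using the second identity gives
\[
2B_1=X\int\big(y-2+(y+2)e^{-y}\big).
\]
The integrand is nonnegative, and it is at least $y/2$ when $y\ge4$. Hence the region $y\ge4$ contributes at most $4B_1$ to $B_2$. If $y\le4$ and $X\ge8$, then $\Psi(y)>3/8$ and $y'^2\ge Xy^2/4$, so this region also contributes at most $4B_1$. Thus $B_2\le8B_1$ for $X\ge8$, and \eqref{bounds} gives $M_0<0$ for large $X$.

By analyticity $X_0$ exists, and $M_0'(X_0)\le0$. At $(X_0,\nu_0)$ we then have $\partial_XM=M_0'-LB_4<0$. Finally, \eqref{bounds} at $X_0$ gives $\beta X_0B_1\le LB_2<LX_0B_4$, which means $J(X_0)<0$.
\end{proof}

\subsection{The return map}

For $\nu$ slightly below $\nu_0$, each pulse lowers $I$ and the passage near the saddle raises it again. We now compute the resulting map. Put $l=|\ln\eps|$.

\begin{proposition}\label{ret}
Fix $k\ge1$, a compact interval $\mathcal K\subset(0,\infty)$ and a compact set $\mathcal D\subset\{h>0,\ h+\eta>0\}$. For small $\eps$ there are a smooth reparametrization $\nu=\nu_\eps(K)$, $K\in\mathcal K$, with positive derivative, and coordinates $(h,\eta)$ on a cross-section of \eqref{amp}, in which the return map is
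\begin{equation}\label{limit}
\bar h=h+\eta+O(\eps l^3),\qquad \bar\eta=\eta-K\ln(h+\eta)+O(\eps l^3).
\end{equation}
The estimates hold in $C^k(\mathcal D\times\mathcal K)$, and $\nu_\eps\to\nu_0$ uniformly as $\eps\to0$.
\end{proposition}

\begin{proof}
We work with $\nu$ near $\nu_0$ and $X(I)$ near $X_0$.

\emph{Step 1: coordinates near the saddles.}
Let $q=y\sqrt{X\Psi(y)-1}$, and fix a small $\delta>0$. At $\eps=0$, the functions $a=(q+z)/\delta$ and $b=(q-z)/\delta$ satisfy
\[
a'=-q_ya,\qquad b'=q_yb,\qquad ab=-2H/\delta^2,
\]
with $q_y=\sqrt{X-1}$ at the saddle. The curve of saddles is normally hyperbolic. By Fenichel's theorem \cite{Fe}, its local stable and unstable manifolds persist and depend smoothly on $(\nu,\eps)$. After a smooth $O(\eps)$ correction of $a$ and $b$, they are again $\{b=0\}$ and $\{a=0\}$.

Divide the vector field by the smooth positive function $b'/b$. In the new time, which in this proof we call $t$, the equations take the form
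\begin{equation}\label{loc}
\dot b=b,\qquad \frac{d}{dt}(ab)=\eps\,ab\,R,\qquad \dot I=\eps f .
\end{equation}
Here $R$ and $f$ are smooth in $(a,b,I,\nu,\eps)$, and
\[
f_0(I,\nu):=f(0,0,I,\nu,0)=\frac{LX-\nu}{\sqrt{X-1}} .
\]
On both sections $\Sigma^{\rm in}=\{a=1\}$ and $\Sigma^{\rm out}=\{b=1\}$ we use the coordinates $\rho=ab$ and $I$.

\emph{Step 2: the passage near the saddles.}
An orbit entering at $(\rho_1,I_1)\in\Sigma^{\rm in}$, with $\rho_1>0$, reaches $\Sigma^{\rm out}$ at time $t_*=-\ln\rho_1$. Suppose that $l\le t_*\le3l$. Write $b=e^{t-t_*}$ and $a=e^{\zeta-t}$. Then
\[
\dot\zeta=\eps R,\qquad \dot I=\eps f,\qquad \zeta(0)=0,\qquad I(0)=I_1 .
\]
For $0\le t\le t_*$, the right sides and their derivatives with respect to $(t,t_*,\zeta,I,\nu)$ are $O(\eps)$. Apply Gronwall's inequality to these equations and, successively, to their variational equations. It shows that $\zeta$ and $I-I_1$ are $O(\eps l)$ in $C^k$, as functions of $(t,t_*,I_1,\nu)$. Substituting back, we find that the exit point satisfies $\bar\rho=\rho_1(1+O(\eps l))$ and
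\[
\bar I=I_1+\eps\int_0^{t_*}f(e^{-t},e^{t-t_*},I_1,\nu,0)\,dt+O(\eps^2l^2).
\]
At $\eps=0$, decompose $f=f_0+af_1(a)+bf_2(b)+abf_3(a,b)$, with the arguments $(I_1,\nu)$ suppressed. The integral equals $f_0t_*+j_{\rm loc}+O(t_*e^{-t_*})$, where $j_{\rm loc}=\int_0^1(f_1+f_2)$. Therefore, in $C^k$ with respect to $(t_*,I_1,\nu)$,
\begin{equation}\label{local}
\begin{split}
\bar\rho/\rho_1&=1+O(\eps l),\\
\bar I&=I_1+\eps\big[f_0(I_1,\nu)\,t_*+j_{\rm loc}(I_1,\nu)\big]+O(\eps^2l^2).
\end{split}
\end{equation}

\emph{Step 3: the pulse.}
The flight from $\Sigma^{\rm out}$ to $\Sigma^{\rm in}$ along the homoclinic orbit takes a bounded time, and at $\eps=0$ it preserves $\rho$ and $I$. It therefore has the form
\begin{equation}\label{global}
\rho_1=\rho+\eps\mathcal M(\rho,I,\nu,\eps),\qquad I_1=I+\eps\mathcal J(\rho,I,\nu,\eps),
\end{equation}
with $\mathcal M$ and $\mathcal J$ smooth.

To identify $\mathcal M$, write $ab=-2H/\delta^2+\eps\chi+O(\eps^2)$. The function $\chi$ vanishes at the unperturbed saddles. The middle equation of \eqref{loc}, at order $\eps$, gives $\chi'=2\mathcal G/\delta^2$ on both tails of the homoclinic orbit. Hence
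\begin{equation}\label{M}
\mathcal M(0,I,\nu,0)=-\frac2{\delta^2}\int_{\rm out}^{\rm in}\mathcal G\,d\tau+\chi_{\rm in}-\chi_{\rm out}=-\frac2{\delta^2}M(X(I),\nu).
\end{equation}
If $\nu=LX(I)$, then $f_0=0$. In that case $j_{\rm loc}$ is the integral of $Le^p-\nu+\beta z^2$ over the two tails, and $\mathcal J(0,I,\nu,0)$ is its integral over the rest of the orbit. Their sum is $J(X)$.

\emph{Step 4: the parameter.}
By \eqref{M} and Lemma~\ref{sign}, the function $\mathcal M(0,\cdot,\nu,\eps)$ has a simple zero $I_\eps(\nu)$, which is smooth in $(\nu,\eps)$. Evaluating at $\rho=0$, $I=I_0(\nu)$ and $\eps=0$, define
\[
S(\nu)=\partial_I\mathcal M,\qquad j(\nu)=j_{\rm loc}+\mathcal J,\qquad D(\nu)=f_0 .
\]
Lemma~\ref{sign} gives $S>0$ and $j<0$ near $\nu_0$. By \eqref{mel}, $X=X(I_0(\nu))$ has positive derivative in $\nu$, and
\[
D=\frac{M_0(X)}{B_4\sqrt{X-1}} .
\]
So $D$ changes sign from positive to negative at $\nu_0$, where it has a zero of some finite order $n$. For $\nu<\nu_0$, set
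\begin{equation}\label{K}
\theta=-\frac jD,\qquad K=\eps^2SDe^\theta=\eps^2S|j|\,\frac{e^\theta}{\theta}.
\end{equation}
The function $\theta^{-1/n}$ extends to a smooth coordinate near $\nu_0$. Thus $\nu$ is a smooth function of $\theta^{-1/n}$, and its derivatives with respect to $\theta$ are $O(1/\theta)$. It follows that $d\ln K/d\theta=1+O(1/\theta)$, with bounded higher derivatives.

Consequently \eqref{K} defines an increasing function $\nu=\nu_\eps(K)$ on $\mathcal K$, which tends to $\nu_0$. Moreover
\[
\theta=2l+\ln l+O(1),
\]
the derivatives of $\theta$ and $\nu$ with respect to $K$ are bounded, and $D=O(1/l)$ and $1/D=O(l)$ in $C^k(\mathcal K)$.

\emph{Step 5: rescaling.}
On $\Sigma^{\rm out}$, put
\[
\rho=e^{-\theta}h,\qquad I-I_\eps(\nu)=\frac{e^{-\theta}}{\eps S}\,\eta=\frac{\eps D}{K}\,\eta .
\]
We can write $\mathcal M=(I-I_\eps)\mathcal M_1+\rho\mathcal M_2$ with smooth coefficients, and $\mathcal M_1=S+O(\eps)$ on the set considered. So \eqref{global} gives $\rho_1=e^{-\theta}(h+\eta+O(\eps))$, and
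\[
t_*=\theta-\ln(h+\eta)+O(\eps)\in[l,3l].
\]
Both $I$ and $I_1$ equal $I_0(\nu)+O(\eps)$. Using \eqref{local} and the relation $j+D\theta=0$, we obtain
\begin{align*}
\bar h&=h+\eta+O(\eps l),\\
\bar I-I&=\eps(j+Dt_*)+O(\eps^2l^2)=-\eps D\ln(h+\eta)+O(\eps^2l^2).
\end{align*}
These estimates hold in $C^k$, because $t_*$, $I_1$ and $\nu$ have bounded derivatives with respect to $(h,\eta,K)$. Multiplying the last one by $K/(\eps D)$ gives \eqref{limit}.
\end{proof}

\section{Chaotic patterns}\label{chaos}

\subsection{The limit map}

In the coordinates $(h_n,h_{n+1})=(h,h+\eta)$, the limit of \eqref{limit} is the recurrence
\begin{equation}\label{rec}
h_{n+1}-2h_n+h_{n-1}=-K\ln h_n,\qquad h_n>0 .
\end{equation}
It defines an area-preserving map $f_K$, and it is invariant under $n\mapsto-n$.

The source of the tangency is simple. A segment $(h_0,h_1,h_2)=(0,t,0)$ satisfies \eqref{rec} at $n=1$ when $2t=K\ln t$, and this equation has a double root at $t=e$, $K=2e$. We shall continue such a segment in both directions by long arches, separated by very small positive values of $h$.

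\begin{proposition}\label{tang}
For every $K>0$, the map $f_K$ has a saddle periodic orbit with a transverse homoclinic orbit. There are values of $K$, as close to $2e$ as we wish, at which a saddle periodic orbit has a quadratic homoclinic tangency that unfolds generically with $K$. Each of these orbits lies in a compact subset of the open positive quadrant.
\end{proposition}

\begin{proof}
Let $K$ vary in a compact subinterval of $(0,\infty)$, and let $N$ be a large integer. Take a set $\mathcal Z\subset\mathbb Z$, unbounded in both directions, whose consecutive elements differ by $N$ or $N+1$. We use the unknowns
\[
\xi_n=h_n\in[0,1]\quad(n\in\mathcal Z),\qquad \xi_n=\ln h_n\in[\ln N,3\ln N]\quad(n\notin\mathcal Z).
\]
For consecutive elements $i<i'$ of $\mathcal Z$, let $(G_{nm})_{i<n,m<i'}$ be the inverse of minus the second difference operator with Dirichlet conditions. Its entries are positive, and
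\[
\frac{N-1}2\le\sum_mG_{nm}=\frac{(n-i)(i'-n)}2\le\frac{(N+1)^2}8 .
\]
The recurrence \eqref{rec} is equivalent to $\xi=\Phi(\xi)$, where
\begin{align*}
\Phi_n&=\ln\Big(\frac{(i'-n)\xi_i+(n-i)\xi_{i'}}{i'-i}+K\sum_mG_{nm}\xi_m\Big),&& i<n<i',\\
\Phi_n&=\exp\Big(\frac{2\xi_n-e^{\xi_{n-1}}-e^{\xi_{n+1}}}K\Big),&& n\in\mathcal Z.
\end{align*}

In the first line, the argument of the logarithm lies between $\frac K2(N-1)\ln N$ and $1+\frac{3K}8(N+1)^2\ln N$, hence in $[N,N^3]$. The derivative of this $\Phi_n$ with respect to $\xi\in\ell^\infty$ has norm at most $2/\ln N$. Its first and second derivatives with respect to $(\xi,K)$ are bounded uniformly in $N$. In the second line, $\Phi_n$ and its derivatives up to order two are $O(N^6e^{-N/K})$.

For large $N$, therefore, $\Phi$ maps the box of unknowns into itself and is a contraction with constant $\frac12$. Its fixed point gives a solution of \eqref{rec} which is bounded and bounded away from zero. This solution has two further properties.
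\begin{enumerate}
\item[(a)] The linearized recurrence has no nonzero bounded solution, because $\mathrm{Id}-D\Phi$ is invertible on $\ell^\infty$.
\item[(b)] If two such fixed point problems agree for all sufficiently negative $n$, their solutions approach each other exponentially as $n\to-\infty$. Indeed, for such $n$ the quantity $E_n=\sup_{m\le n}|\xi_m-\tilde\xi_m|$ satisfies $E_n\le\frac12E_{n+N+1}$. The same holds at $+\infty$.
\end{enumerate}

For $\mathcal Z=N\mathbb Z$, uniqueness shows that the solution is even and $N$-periodic. By (a), the corresponding orbit $\mathcal O_N$ has no multiplier of modulus one, so it is a saddle. The set
\[
\mathcal Z=\{\dots,-2N,-N,0,N+1,2N+1,\dots\}
\]
gives a different orbit. It is homoclinic to $\mathcal O_N$ by (b), and transverse by (a). This proves the first assertion.

Now let $K\in[5,6]$ and prescribe $h_1=t\in[2,3]$. Solve the same problem on $n\le0$, with $\mathcal Z=\{0,-N,-2N,\dots\}$ and with $e^{\xi_1}$ replaced by $t$ in $\Phi_0$. All the estimates above remain valid. By implicit differentiation, the fixed point has first and second derivatives in $(t,K)$ which are bounded uniformly in $N$. Its last component $h_0=\omega_N(t,K)>0$ equals $\Phi_0$. Hence
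\[
\omega_N\to0\quad\text{in } C^2([2,3]\times[5,6])\quad\text{as }N\to\infty .
\]

By (b), the arc $\{(\omega_N(t,K),t)\}$ lies in $W^u(\mathcal O_N)$, and its backward iterates converge uniformly in $(t,K)$. By reversibility, the arc $\{(t,\omega_N(t,K))\}$ lies in $W^s(\mathcal O_N)$. The image of the first arc under $f_K$ is $\{(t,\,2t-K\ln t-\omega_N)\}$. Its vertical distance from the second arc is
\[
\Delta_N(t,K)=2t-K\ln t-2\omega_N(t,K).
\]
At $(t,K)=(e,2e)$, the limit function $\Delta=2t-K\ln t$ satisfies
\[
\Delta=\partial_t\Delta=0,\qquad \partial_t^2\Delta=2/e,\qquad \partial_K\Delta=-1 .
\]
So $(\Delta,\partial_t\Delta)$ has a nondegenerate zero there. For large $N$, the map $(\Delta_N,\partial_t\Delta_N)$ has a nearby zero, at which $\partial_t^2\Delta_N\ne0$ and $\partial_K\Delta_N\neq0$. This is a quadratic tangency which unfolds generically.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

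We use three known results. The first two concern a $C^k$ one-parameter family of surface diffeomorphisms, with $k$ sufficiently large, which generically unfolds a quadratic homoclinic tangency of a dissipative saddle.
\begin{enumerate}
\item[(R1)] There are parameter intervals arbitrarily near the tangency in which, for a residual set of parameters, there are infinitely many sinks \cite{Ne,Ro}.
\item[(R2)] After smooth rescalings of the coordinates and of the parameter, a sequence of return maps near the tangency converges to $(x,y)\mapsto(y,a-y^2)$, in $C^2$ on compact sets of $(x,y,a)$. The corresponding parameter windows accumulate at the tangency. See \cite[Ch.~3]{PT}, and \cite{GST} for a version which needs no linearization.
\item[(R3)] There is $b_0>0$ with the following property. If $B(x,y,a)$ has $C^2$ norm less than $b_0$ on $[-3,3]^3$, then the map $(x,y)\mapsto(x^2+a,0)+B(x,y,a)$ has an ergodic, hyperbolic, physical SRB measure for a set of $a$ of positive Lebesgue measure \cite{Be}.
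\end{enumerate}

In each case below we first fix the relevant orbits of $f_K$. We then choose $\mathcal D$ and $\mathcal K$ so that their interiors contain the closures of these orbits and their parameter values. Only then do we take $\eps$ small in Proposition~\ref{ret}.

(i) The fixed point $h\equiv1$ of $f_K$ has trace $2-K$, so it persists for all $K\in\mathcal K$. Its multipliers are nonreal for $0<K<4$. On compact subintervals they remain nonreal for small $\eps$, and then \eqref{div} puts them inside the unit circle. For $K>4$, one multiplier is less than $-1$.

For $K=4\sinh\xi/\xi$ with $\xi>0$, the recurrence also has the two-cycle $h_n=\exp((-1)^n\xi)$. Its trace is
\[
(2-Ke^{\xi})(2-Ke^{-\xi})-2=2-4K\Big(\cosh\xi-\frac{\sinh\xi}\xi\Big),
\]
which lies in $(-2,2)$ for small $\xi$. So this cycle persists, and it is stable by \eqref{div}. Each return takes a time $(2l+o(l))/\sqrt{X_0-1}$ in $\tau$, so the ratio of the two periods tends to two.

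(ii) The transverse homoclinic orbits of Proposition~\ref{tang} persist under $C^1$-small perturbations. The Smale-Birkhoff theorem \cite[Ch.~2]{PT} gives a horseshoe.

(iii) Compact arcs of stable and unstable manifolds, together with their parameter derivatives, depend continuously on the family of maps. So the nondegenerate zero of $(\Delta_N,\partial_t\Delta_N)$ persists for the family \eqref{limit}. The saddle is dissipative by \eqref{div}, and $K$ is a regular reparametrization of $d_{21}$.

(iv) By (iii), results (R1) and (R2) apply on a small cross-section through the saddle orbit. Result (R1) gives infinitely many stable periodic solutions. In (R2), make the change $(x_1,y_1,a_1)=(-y,b_1x,-a)$, with a small fixed $b_1>0$. The limit map becomes $(x_1^2+a_1,-b_1x_1)$. Hence (R3) applies to all sufficiently late members of the sequence. Suspending the resulting measures gives the required measures for the flow.

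All these orbits stay in a compact set of $(p,z,I)$ which does not depend on $\eps$. By Proposition~\ref{red} they are solutions of \eqref{model} on the center manifold, with $(u,w)=(1,1)+O(\eps)$ and $s>0$. They are therefore positive and spatially nonconstant. Stability within the manifold implies stability for \eqref{model}. \qed

\subsection{Proof of Theorem \ref{any}}

We first show that Theorem~\ref{main}(ii) holds uniformly for $A$ near $3$. Include $A$ among the parameters of the center manifold. Then $S$, $j$ and $D$ are smooth in $(\nu,A)$ near $(\nu_0,3)$, with $S>0$ and $j<0$.

Since $D(\cdot,3)$ changes sign at $\nu_0$, we can fix $\nu_-<\nu_0<\nu_+$ and $c_0>0$ such that $D(\nu_-,A)\ge c_0$ and $D(\nu_+,A)<0$ for all $A$ near $3$. As $\nu$ increases from $\nu_-$ to the first zero of $D$, the number $K$ in \eqref{K} varies continuously from $O(\eps^2)$ to $+\infty$. So $K=1$ at some value of $\nu$, and there $\theta=2l+\ln l+O(1)$ uniformly in $A$.

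At this value of $\nu$, Steps 1--3 and 5 of the proof of Proposition~\ref{ret} give \eqref{limit} in $C^1(\mathcal D)$, uniformly in $A$. No derivative with respect to $K$ is needed for this. The transverse homoclinic orbit of $f_1$ therefore persists. Hence there are $\delta_0,\Gamma_0>0$ such that a horseshoe exists, for an interval of $d_{21}$, whenever $|A-3|<\delta_0$ and $0<\Gamma<\Gamma_0$.

Now let $\Gamma>0$ be arbitrary, and let $n$ be an integer nearest to $\sqrt{4\Gamma(r-\gamma)/3}$. Put $\tilde\Gamma=\Gamma/n^2$. For all large $r$ we have
\[
\tilde\Gamma<\Gamma_0,\qquad |4\tilde\Gamma(r-\gamma)-3|<\delta_0 .
\]
So \eqref{model}, with $\tilde\Gamma$ in place of $\Gamma$, has a horseshoe for an interval of $d_{21}$. Extend its solutions to even, $4\pi$-periodic functions of $x$. Then $(u,v)(nx,n^2t)$ solves \eqref{model} on $[0,2\pi]$ with the given $\Gamma$ and the same $r,\gamma,d_{21},d_2$, and it satisfies the Neumann conditions. This correspondence is continuous and injective, so it carries the horseshoe to a horseshoe. \qed

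\end{document}
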